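\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Strong Nonlinear Tripartite Coupling of Trapped Electrons with Magnons without Parametric Driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Li predicted that two phonons of a trapped electron can be exchanged for a spin flip and a magnon. Their coupling is 12~kHz, and they proposed squeezing the motion to raise it to 0.54--4~MHz. Here we show that the unexpanded dipolar field limits this coupling to 42~kHz for any squeezing, and we give a mechanism that avoids the limit. A resonator lets the magnon displace the electron inside the static multipole field of a ring of nanomagnets. The resulting interaction can involve any chosen number of phonons, needs no drive, and has exactly solvable resonant dynamics. With a measured electron-photon coupling as input, the two-phonon coupling is 6--14~MHz, or 12--28 times the magnon linewidth. Two phonons are converted into a spin flip and a magnon in 13~ns, with a fidelity of at least 0.95 in the dissipative model. The same interaction entangles the spins and motion of $N$ electrons in a time independent of $N$.
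\end{abstract}
\maketitle

\section{Introduction}
Hybrid quantum systems are useful when unlike excitations exchange energy faster than they decay~\cite{Xiang}. Magnons in yttrium iron garnet (YIG) meet this condition with microwave photons and superconducting qubits~\cite{Tabuchi,Lachance,Lu}. Processes that change three subsystems at once are much weaker. The spin-magnon-phonon coupling of Hei \textit{et al.}~\cite{Hei}, for example, relies on parametric amplification of the motion.

Electrons on solid neon and liquid helium are natural hosts for such processes, since one particle supplies both a spin and a gigahertz oscillator~\cite{Schuster}. Their motion has shown coherence times of tens of microseconds on neon~\cite{Zhou}. It has been coupled to a resonator designed for use in magnetic fields~\cite{Wang}, and on helium the electron-photon coupling has reached 118~MHz~\cite{Koolstra}.

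The closest earlier work is that of Pan and Li~\cite{PanLi}. They placed a YIG nanosphere above the electron and used the curvature of the magnon's stray field to couple two phonons to a spin flip and a magnon. Their bare coupling, 12~kHz, lies far below the magnon linewidth of 0.49~MHz. Squeezing the motion with $r=2.6$ and $3.6$ was predicted to raise it to 0.54 and 4~MHz. We know of no larger value for this interaction. Later proposals for other tripartite couplings also use squeezing, of magnons~\cite{Chen,Zhao} or of a photon and a phonon~\cite{Tang}. Motional amplification, however, is known from trapped ions to be restricted by the spatial expansion of the coupling~\cite{Ge}. We show below that this restriction keeps the device of Ref.~\cite{PanLi} out of the strong-coupling regime.

To reach that regime, we let the magnon act on the electron's \textit{charge}. The magnon moves the electron through a \textit{static} field, whose size is not set by the zero-point magnetization. We build on spin resonance by motion in a static gradient~\cite{Tokura,Schuster}, magnon coupling mediated by photons or phonons~\cite{Tabuchi,YWang}, magnon dark modes~\cite{Zhang}, and permanent multipole magnets~\cite{Halbach}. Our contribution is to combine them into a $p$-phonon tripartite interaction and to solve its dynamics. For $p=2$ the coupling is about 500--1200 times the bare value of Ref.~\cite{PanLi}, and it also exceeds the largest amplified value quoted there. All results are analytical.

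\section{Results and Discussion}
\subsection{The setup}
An electron moves in the plane $x=0$ above solid neon, with its vertical motion frozen. Its in-plane coordinates are
\begin{equation}
\hat z=z_0(\hat a+\hat a^\dagger),\qquad \hat y=y_0(\hat b+\hat b^\dagger),
\end{equation}
where $z_0=\sqrt{\hbar/2m_e\omega_z}$ and $y_0=\sqrt{\hbar/2m_e\omega_y}$. The quanta of $\hat a$ are the phonons, as in Ref.~\cite{PanLi}. The mode $\hat b$, which is idle there, serves as a transducer. Local bias fields along $z$ set the spin splitting $\omega_s$ and the Kittel frequency $\omega_K$. The spin states are $|g\rangle$ and $|e\rangle$, and we write Hamiltonians with $\hbar=1$.

A superconducting resonator $\hat c$ couples to $\hat y$ through its electric field, with strength $g_e$. A loop at its current antinode couples to the Kittel mode $\hat s_K$ of a macroscopic YIG sphere, with strength $g_m$. The resonator and the $y$ motion are both tuned to $\omega_K$.

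To obtain a $p$-phonon process, we surround the trap with $\nu=p+3$ hard-magnet pillars. They have radius $R$, run parallel to $x$, and stand at the vertices of a regular polygon of circumradius $D$, with one vertex on the $z$ axis. All have the same magnetization $M\bm e_z$, and the electron sits at their mid-height. With $w=z+iy$, the field of long pillars is (Sec.~\ref{M1})
\begin{equation}
B_z-iB_y=\frac{\mu_0MR^2}{2}\,
\frac{\nu w^{\nu-2}\left[(\nu-1)D^\nu+w^\nu\right]}{(D^\nu-w^\nu)^2},
\label{field}
\end{equation}
and $B_x=0$. Up to relative corrections of order $|w/D|^\nu$, this is the pure multipole
\begin{equation}
B_z-iB_y=\beta w^{p+1},\qquad \beta=\frac{\nu(\nu-1)\mu_0MR^2}{2D^\nu}.
\label{multipole}
\end{equation}
Every lower multipole cancels. The desired nonlinearity therefore comes without the much larger gradient that a single magnet would produce.

\subsection{The coupling mechanism}
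The Zeeman energy in this field is
\begin{equation}
\hat V=\frac{\gamma_e\beta}{2}\left(\hat\sigma_z\,\mathrm{Re}\,\hat w^{p+1}-\hat\sigma_y\,\mathrm{Im}\,\hat w^{p+1}\right).
\label{V}
\end{equation}
Its spin-flip part contains the monomial $(p+1)\hat y\hat z^p$, whose coupling constant is
\begin{equation}
\Lambda_0=\tfrac12(p+1)\gamma_e\beta\,y_0z_0^p .
\label{L0}
\end{equation}
Three resonance conditions select three electron operators:
\begin{subequations}\label{res}
\begin{align}
p\omega_z+\omega_K-\omega_s&=0, & \hat X_1&=\hat a^{\dagger p}\hat\sigma_-,\\
p\omega_z-\omega_K-\omega_s&=0, & \hat X_2&=\hat a^{p}\hat\sigma_+,\\
p\omega_z-\omega_K+\omega_s&=0, & \hat X_3&=\hat a^{p}\hat\sigma_-.
\end{align}
\end{subequations}
For a generic ratio $\omega_y/\omega_z$, all other transitions in Eq.~(\ref{V}) are off resonance. In the rotating-wave approximation (RWA), with constant phases absorbed into the operators,
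\begin{equation}
\hat H=\Lambda_0\hat X_j\hat b^\dagger+g_e\hat b\hat c^\dagger+g_m\hat c\hat s_K^\dagger+\mathrm{H.c.}
\label{H}
\end{equation}
Level shifts are included in the tuning. Section~\ref{M3} evaluates the neglected terms.

Let $\Omega=(g_e^2+g_m^2)^{1/2}$ and $\tan\theta=g_m/g_e$. The linear part of Eq.~(\ref{H}) has the normal modes
\begin{equation}
\begin{split}
\hat d&=\hat s_K\cos\theta-\hat b\sin\theta,\\
\hat u_\pm&=(\hat b\cos\theta+\hat s_K\sin\theta\pm\hat c)/\sqrt2 .
\end{split}
\end{equation}
In terms of them, Eq.~(\ref{H}) is identically
\begin{equation}
\begin{split}
\hat H={}&-\Lambda_0\sin\theta\,(\hat X_j\hat d^\dagger+\mathrm{H.c.})
+\Omega(\hat u_+^\dagger\hat u_+-\hat u_-^\dagger\hat u_-)\\
&+\frac{\Lambda_0\cos\theta}{\sqrt2}\left[\hat X_j(\hat u_+^\dagger+\hat u_-^\dagger)+\mathrm{H.c.}\right].
\end{split}
\label{dark}
\end{equation}
For $g_m\ll g_e$, the mode $\hat d$ is a weakly dressed magnon with no photon component. When $\Omega$ is large compared with the matrix elements of $\Lambda_0\hat X_j$, the modes $\hat u_\pm$ remain nearly empty. Their second-order shifts cancel because their detunings are opposite. The first term of Eq.~(\ref{dark}) then gives
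\begin{equation}
\hat H_j=-\mathcal B\,(\hat X_j\hat d^\dagger+\hat X_j^\dagger\hat d),\qquad \mathcal B\simeq\Lambda_0\sin\theta .
\label{Heff}
\end{equation}
For $p=2$ these are the three tripartite Hamiltonians of Ref.~\cite{PanLi}, up to a sign convention. The origin of the coupling is different. The zero-point motion of the dressed magnon displaces the electron by $y_0\sin\theta$, about 10~nm for the first design below, and the static field converts this displacement into a spin flip.

\subsection{The coupling strength}
We now find $\mathcal B$ without assuming that $\Omega$ is large. For $j=2$, the Hamiltonian (\ref{H}) leaves invariant the span of
\begin{equation}
\begin{aligned}
|1\rangle&=|p,g\rangle, & |2\rangle&=\hat b^\dagger|0,e\rangle,\\
|3\rangle&=\hat c^\dagger|0,e\rangle, & |4\rangle&=\hat s_K^\dagger|0,e\rangle .
\end{aligned}
\label{states}
\end{equation}
Here $|n,\sigma\rangle$ has $n$ phonons and no other bosons. These states form a chain with successive couplings $(\Lambda,g_e,g_m)$, where $\Lambda=\sqrt{p!}\,\Lambda_0$. The cases $j=1$ and $j=3$ give the same chain, starting from $|0,e\rangle$ and $|p,e\rangle$, respectively.

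Choose any $k>1$ and set
\begin{equation}
\Lambda=g_m=\sqrt k\,G,\qquad G=\frac{g_e}{k-1}.
\label{match}
\end{equation}
The eigenvalues are then $\pm G$ and $\pm kG$. Starting from $|1\rangle$, the amplitudes at the two ends are exactly (Sec.~\ref{M2})
\begin{equation}
\begin{split}
c_1(t)&=\frac{k\cos Gt+\cos kGt}{k+1},\\
c_4(t)&=i\,\frac{k\sin Gt-\sin kGt}{k+1}.
\end{split}
\label{amps}
\end{equation}
The inner doublet has weight $k/(k+1)$ on $|1\rangle$ and $|4\rangle$. Its splitting $2G$ is the tripartite Rabi splitting, which equals $2\sqrt{p!}\,\mathcal B$ for Eq.~(\ref{Heff}). This gives our main result,
\begin{equation}
\mathcal B=\frac{g_e}{(k-1)\sqrt{p!}} .
\label{main}
\end{equation}
The coupling is a fixed fraction of the \textit{electric} electron-photon coupling. The rate $G$ does not fall with $p$, provided the magnets supply the $\Lambda$ of Eq.~(\ref{match}).

The parameter $k$ trades speed against population of the intermediate states. The overlap of the true state with the ideal Rabi oscillation $\cos Gt\,|1\rangle+i\sin Gt\,|4\rangle$ is
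\begin{equation}
\frac{k+\cos[(k+1)Gt]}{k+1}\ \ge\ \frac{k-1}{k+1}.
\end{equation}
The deviation does not accumulate, and it vanishes whenever $(k+1)Gt$ is a multiple of $2\pi$.

For $k=3,7,11,\dots$, the conversion $|1\rangle\to i|4\rangle$ is therefore complete at $T=\pi/2G$. For $k=7,15,23,\dots$, the state at $T/2$ is exactly $(|1\rangle+i|4\rangle)/\sqrt2$. This is a Greenberger-Horne-Zeilinger state of the motion, the spin, and the \textit{bare} Kittel mode.

\subsection{Limit of the parametrically enhanced coupling strength}
We next ask whether squeezing can do as well in the device of Ref.~\cite{PanLi}. There, a sphere of radius $R_K$ and volume $V_K$ is centered a distance $H$ from the trap. The coupling scale is
\begin{equation}
\mathcal C=\frac{\gamma_e\mu_0M_KR_K^3}{6H^3},\qquad M_K=\sqrt{\frac{\hbar\gamma_eM_s}{2V_K}} .
\end{equation}
The values used there, $R_K=150$~nm, $H=215$~nm and $M_s=587$~kA/m, give $\mathcal C/2\pi=39$~kHz. Expanding the field to order $z^2/H^2$ leads to the coupling $\widetilde{\mathcal B}=\frac{15}{2}\mathcal C(z_0/H)^2\cosh^2r$. At $r=2.6$, however, the antisqueezed width $z_0e^r$ is already 580~nm, so the expansion does not apply.

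In Sec.~\ref{M4} we keep the full dipolar field and prove two bounds for this Zeeman coupling. First, for any modulation of the trap, each $p$-phonon coupling obeys
\begin{equation}
\widetilde{\mathcal B}\le\frac{3\mathcal C}{2\sqrt{p!}} .
\label{ceiling}
\end{equation}
Second, suppose the magnon is undriven, starts in its vacuum, and decays at rate $\gamma_K$ into a zero-temperature bath. For any control applied to the electron, and without the RWA,
\begin{equation}
\langle\hat s_K^\dagger\hat s_K\rangle\le\left(\frac{6\mathcal C}{\gamma_K}\right)^2\left(1-e^{-\gamma_Kt/2}\right)^2 .
\label{nbound}
\end{equation}

For $p=2$, Eq.~(\ref{ceiling}) gives $\widetilde{\mathcal B}/2\pi<42$~kHz. The values 0.54 and 4~MHz are thus not attainable in that model. With $\gamma_K/2\pi=0.49$~MHz, the probability of converting two phonons into a spin flip and a magnon never exceeds 0.23. Even without loss, full conversion takes at least $1/3\mathcal C\approx1.4~\mu$s.

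Resizing the sphere helps little. At a fixed gap $d_K=H-R_K$, the scale $\mathcal C\propto R_K^{3/2}/(R_K+d_K)^3$ peaks at $R_K=d_K$. The bound (\ref{ceiling}) reaches 6~MHz only for $d_K<3$~nm. These bounds do not cover schemes that squeeze the magnon itself~\cite{Chen,Zhao}. Our mechanism lies outside them because the magnon couples to the charge.

\subsection{Magnon-mediated electron-electron interaction}
Consider $N$ electrons, each with its own pillars and resonator and with the same $\Lambda$ and $g_e$. Resonator $i$ couples to a common sphere with strength $g_mv_i$, where $\bm v$ is a real unit vector. We neglect direct coupling between the resonators. Let $|E_i\rangle$ be the state with electron $i$ in $|p,g\rangle$, the others in $|0,e\rangle$, and all remaining modes empty.

Because the arms are identical, we may rotate the arm index. The combination along $\bm v$ is the four-level chain $(\Lambda,g_e,g_m)$. Each orthogonal combination is decoupled from the magnon and forms a three-level chain, with eigenvalues $0$ and $\pm(\Lambda^2+g_e^2)^{1/2}$. For odd $k\ge3$, choose
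\begin{equation}
\begin{gathered}
\Lambda=\sqrt{k/2}\,G',\qquad g_m=\sqrt{2k}\,G',\\
G'=g_e\left[(k-1)^2-k/2\right]^{-1/2}.
\end{gathered}
\label{matchN}
\end{equation}
By Eq.~(\ref{char}) below, the four-level chain has eigenvalues $\pm G'$ and $\pm kG'$, which are odd multiples of $G'$. The three-level chains have eigenvalues $0$ and $\pm(k-1)G'$, which are even multiples. At $T'=\pi/G'$, the evolution on the span of the $|E_i\rangle$ is therefore exactly
\begin{equation}
\hat U(T')=1-2\bm v\bm v^{\mathsf T}.
\end{equation}
Such reflections are known for star-coupled atoms~\cite{Ivanov} and for chains with fractional revival~\cite{Genest}. Equation~(\ref{matchN}) realizes them with the tripartite interaction.

Any real unit vector $\bm q\ne\bm e_1$ is reached from $|E_1\rangle$ by taking $\bm v\propto\bm e_1-\bm q$. This includes the $N$-electron $W$ states, and $T'$ does not depend on $N$. For $N=p=2$ and $\bm v=(\sin\frac\pi8,\cos\frac\pi8)$, the result is
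\begin{equation}
\big(|2,g\rangle|0,e\rangle-|0,e\rangle|2,g\rangle\big)/\sqrt2 .
\end{equation}
Up to a local phase, this is the four-partite entangled state of Ref.~\cite{PanLi}. With $g_e/2\pi=118$~MHz and $k=15$, it is prepared in 58~ns. The dispersive protocol of that work, with its effective coupling $0.1\widetilde{\mathcal B}$, takes 156~ns at the quoted 4~MHz and about $15~\mu$s at the limit (\ref{ceiling}).

\subsection{Experimental feasibility}
We take $\omega_z/2\pi=5$~GHz and $\omega_K/2\pi=7$~GHz, so that $z_0=42.9$~nm and $y_0=36.3$~nm. The resonance $j=2$ then requires $\omega_s/2\pi=3$~GHz for $p=2$ and 8~GHz for $p=3$. We use $g_e/2\pi=118$~MHz, as measured at 7.16~GHz in Ref.~\cite{Koolstra}, and a remanence $\mu_0M=1$~T.

For a sphere centered at height $h$ on the axis of a loop of radius $\rho$,
\begin{equation}
\hbar g_m=\frac{\mu_0M_KV_K\,\rho^2}{2(\rho^2+h^2)^{3/2}}\sqrt{\frac{\hbar\omega_K}{2L_r}},
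\end{equation}
where $L_r$ is the resonator inductance. This is the zero-point moment of the sphere times the zero-point field of the loop. We take $L_r=170$~nH, $M_s=196$~kA/m, $\rho=300~\mu$m and $h=R_K=250~\mu$m, which gives $g_m/2\pi=58$~MHz. Raising the sphere gives each of the smaller values needed here.

We adopt $\gamma_K/2\pi=0.49$~MHz and the spin dephasing rate $\gamma_s/2\pi=10$~kHz from Ref.~\cite{PanLi}. For both motional modes we allow a decay rate $\gamma_{\rm ph}/2\pi=10$~kHz, far above the 16.7~Hz assumed there. We add motional dephasing at $\gamma_\phi=2/(50~\mu\mathrm s)$~\cite{Zhou}. The resonator linewidth is $\kappa/2\pi=3.6$~MHz, as measured with neon and electrons loaded~\cite{Wang}.

Table~\ref{T1} lists three designs. Even the slower two-phonon design has $\mathcal B=12\gamma_K$, which is 140 times the limit (\ref{ceiling}). The three-phonon process is also strongly coupled. For the two-electron state, the bound of Sec.~\ref{M5} gives a fidelity of at least 0.88.

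\begin{table}[t]
\caption{\label{T1}\textbf{Designs satisfying Eq.~(\ref{match}).} $F$ is the fidelity of the conversion $|1\rangle\to|4\rangle$ under Eq.~(\ref{H}) with dissipation, and $\bar\Gamma$ is the mean loss rate in Eq.~(\ref{Gbar}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
Phonon number $p$ & 2 & 2 & 3\\
$k$ & 15 & 7 & 15\\
\colrule
Number of pillars & 5 & 5 & 6\\
$D$ (nm) & 500 & 500 & 400\\
$R$ (nm) & 160 & 203 & 151\\
$\Lambda/2\pi=g_m/2\pi$ (MHz) & 32.6 & 52.0 & 32.6\\
Magnon fraction $\cos^2\theta$ & 0.93 & 0.84 & 0.93\\
$\mathcal B/2\pi$ (MHz) & 5.96 & 13.9 & 3.44\\
$\bar\Gamma/2\pi$ (MHz) & 0.46 & 0.61 & 0.48\\
$T$ (ns) & 29.7 & 12.7 & 29.7\\
Lower bound on $F$ & 0.91 & 0.95 & 0.91
\end{tabular}
\end{ruledtabular}
\end{table}

These inputs have not been achieved in a single device. The large $g_e$ was measured on helium, where the motional decoherence rate was at least $2\pi\times61$~MHz~\cite{Koolstra}, too high for this scheme. The long coherence times were measured on neon, where positioning the electron remains difficult and Ref.~\cite{Wang} found $g_e/2\pi=2.1$~MHz. There is a wide margin, however: at $k=7$, the condition $\mathcal B>\bar\Gamma$ needs only $g_e/2\pi\gtrsim5.2$~MHz.

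The two-phonon designs also need tall pillars and a bias difference of 0.14~T between trap and sphere. Like Ref.~\cite{PanLi}, we take the trap potential and the initial state as given. We have not designed the electrodes, which must compensate the image potential of the magnets.

\section{Conclusion}
A coupling carried by the magnon's stray field is bounded by the size of that field, however strongly the motion is squeezed. Letting the magnon displace the electron in a static multipole field avoids this bound. It yields $p$-phonon tripartite interactions of strength $g_e/[(k-1)\sqrt{p!}]$, which is 6--14~MHz for two phonons with the parameters considered. Within the resonant model, complete conversion and $N$-electron entanglement follow exactly, with no drive.

\section{Methods}
\subsection{Field of the pillar array\label{M1}}
Outside an infinite cylinder centered at $w_l$ and magnetized along $z$, the field is that of a line dipole,
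\begin{equation}
B_z-iB_y=\frac{\mu_0MR^2}{2(w-w_l)^2}.
\end{equation}
The centers $w_l=De^{2\pi il/\nu}$ are the roots of $w^\nu-D^\nu$, so
\begin{equation}
\sum_l\frac1{(w-w_l)^2}=-\frac{d}{dw}\,\frac{\nu w^{\nu-1}}{w^\nu-D^\nu}.
\end{equation}
Differentiating gives Eq.~(\ref{field}). The arrangement is a special case of Halbach's rule~\cite{Halbach}, in which the magnetization turns by a full $2\pi$ between neighbors.

Pillars of finite length occupy $|x|<\ell$. Mirror symmetry still gives $B_x=0$ in the electron plane. The field is $\mu_0M\nabla\partial_z\Phi$, where $\Phi=\int dV'/(4\pi|\bm r-\bm r'|)$ is integrated over the pillars. For $\nu=5$, rotational symmetry allows only $|w|^2$ and $|w|^4$ as nonconstant terms of $\Phi$ below fifth order. There is thus no gradient at any $\ell$.

The $|w|^2$ term adds to the bias field. Expanding the missing line segments in $1/\ell$ gives the $|w|^4$ term a coefficient of magnitude $15R^2/64\ell^4$. For $\ell=2~\mu$m it shifts the levels (\ref{states}) by about 1~MHz or less.

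For the orbital effect of the total in-plane field, take $\bm A=x(0,B_z,-B_y)$, with $x$ measured from the mean height of the electron. The term linear in $\bm A$ averages to zero in the vertical ground state. The remaining energy $e^2\langle x^2\rangle B^2/2m_e$ is nearly constant across the trap. It corresponds to 0.24~MHz for $\langle x^2\rangle=1$~nm$^2$ and $B=0.107$~T.

\subsection{Solution of the four-level dynamics\label{M2}}
The chain $(\Lambda,g_e,g_m)$ has the characteristic equation
\begin{equation}
\lambda^4-(\Lambda^2+g_e^2+g_m^2)\lambda^2+\Lambda^2g_m^2=0 .
\label{char}
\end{equation}
Call its roots $\pm\lambda_\pm$, and let $S=\lambda_+^2-\lambda_-^2$. The Hamiltonian connects only odd to even sites, so $c_1$ and $c_3$ are combinations of $\cos\lambda_\pm t$. The initial values $c_1=1$, $c_3=0$, $\ddot c_1=-\Lambda^2$ and $\ddot c_3=-\Lambda g_e$ fix the coefficients. The other amplitudes follow from $c_2=i\dot c_1/\Lambda$ and $i\dot c_4=g_mc_3$. Using $\Lambda g_m=\lambda_+\lambda_-$, we find
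\begin{equation}
\begin{split}
Sc_1&=(\lambda_+^2-\Lambda^2)\cos\lambda_-t+(\Lambda^2-\lambda_-^2)\cos\lambda_+t,\\
Sc_3&=\Lambda g_e(\cos\lambda_+t-\cos\lambda_-t),\\
Sc_4&=ig_e(\lambda_+\sin\lambda_-t-\lambda_-\sin\lambda_+t).
\end{split}
\label{general}
\end{equation}
The choice (\ref{match}) gives $\lambda_-=G$ and $\lambda_+=kG$, and hence Eq.~(\ref{amps}). For odd $k$, the populations averaged over $[0,T]$ are
\begin{equation}
\bar P_1=\bar P_4=\frac{k^2+1}{2(k+1)^2},\qquad \bar P_2=\bar P_3=\frac{k}{(k+1)^2}.
\label{avg}
\end{equation}

\subsection{Validity of the rotating-wave approximation\label{M3}}
We evaluate the corrections for $p=2$ to second order. Above the ground state, the uncoupled levels lie at $5n_z+7n+3s$~GHz. Here $n$ counts the quanta in $\hat b$, $\hat c$ and $\hat s_K$, and $s=0,1$ labels the spin. The four states (\ref{states}) are the only ones at 10~GHz, and all others are at least 2~GHz away. Degenerate perturbation theory therefore applies, and its first order is Eq.~(\ref{H}).

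With $\hat Y=\hat y/y_0$, $\hat Z=\hat z/z_0$ and $\eta=y_0/z_0=\sqrt{5/7}$,
\begin{equation}
\frac{\hat V}{\Lambda_0}=\Big(\frac{\hat Z^3}{3\eta}-\eta\hat Y^2\hat Z\Big)\hat\sigma_z-\Big(\hat Y\hat Z^2-\frac{\eta^2\hat Y^3}{3}\Big)\hat\sigma_y .
\end{equation}
Table~\ref{T2} lists all its nonresonant matrix elements from $|1\rangle$. Let $f$ be $\Lambda_0/2\pi$ in GHz. The admixture $\sum|V/\Delta|^2$ is $1.37f^2$, and the level shift is $-7.1f^2$~GHz. The same calculation gives admixtures of $0.14f^2$ for $|2\rangle$ and $0.03f^2$ for $|3\rangle$ and $|4\rangle$. The counter-rotating parts of $g_e$ and $g_m$ add less than $2\times10^{-4}$. For the faster design, $f=0.0368$, every admixture is below $2\times10^{-3}$.

\begin{table}[t]
\caption{\label{T2}\textbf{Nonresonant transitions from $|1\rangle$ for $p=2$.}}
\begin{ruledtabular}
\begin{tabular}{ccc}
Final $(n_z,n_y,\sigma)$ & $|V|/\Lambda_0$ & $\Delta/2\pi$ (GHz)\\
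\colrule
$(3,0,g)$ & $\sqrt3\,(3/\eta-\eta)$ & 5\\
$(1,0,g)$ & $\sqrt2\,(2/\eta-\eta)$ & $-5$\\
$(5,0,g)$ & $\sqrt{60}/3\eta$ & 15\\
$(3,2,g)$ & $\sqrt6\,\eta$ & 19\\
$(1,2,g)$ & $2\eta$ & 9\\
$(2,1,e)$ & $5-\eta^2$ & 10\\
$(4,1,e)$ & $\sqrt{12}$ & 20\\
$(2,3,e)$ & $\sqrt6\,\eta^2/3$ & 24
\end{tabular}
\end{ruledtabular}
\end{table}

The level shifts reach about 10~MHz and must be compensated. The three differences among the four levels are removed by adjusting $\omega_z$, $\omega_y$ and $\omega_K$. Since the shifts depend on occupation, this tuning holds for one four-level manifold at a time. It also removes the shifts from a weak trap anharmonicity.

There is no second-order correction to $\Lambda$. The operator $\hat V$ is odd under $(y,z)\to(-y,-z)$, and $|1\rangle$ and $|2\rangle$ have opposite parity. The only off-diagonal terms at this order connect $|1\rangle$ to $|3\rangle$ and $|2\rangle$ to $|4\rangle$. Both have magnitude $\epsilon=g_eg_m/2\omega_K$, and they cause an infidelity of at most $(\epsilon T)^2<3\times10^{-3}$.

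The $p=3$ entries of Table~\ref{T1} are leading-order values. For odd $p$, Eq.~(\ref{V}) also has first-order diagonal terms, about 0.2~GHz in that design, which are tuned out in the same way.

\subsection{Bounds on the stray-field coupling\label{M4}}
Let $u=\hat z/H$. Before expansion, the dipolar interaction of Ref.~\cite{PanLi} is $\hat L\hat s_K^\dagger+\hat L^\dagger\hat s_K$, with
\begin{equation}
\begin{gathered}
\hat L=-\mathcal C\,(f_x\hat\sigma_x-if_y\hat\sigma_y+f_z\hat\sigma_z),\\
(f_x,f_y,f_z)=\frac{(2-u^2,\;-1-u^2,\;-3u)}{(1+u^2)^{5/2}} .
\end{gathered}
\end{equation}
The coefficients of $\hat s_K^\dagger\hat\sigma_\pm$ are $-\mathcal CF_\pm$, where
\begin{equation}
F_+=\frac{3}{(1+u^2)^{5/2}},\qquad F_-=\frac{1-2u^2}{(1+u^2)^{5/2}} .
\end{equation}
Their $u^2$ terms reproduce the factors $15/2$ and $9/2$ of Ref.~\cite{PanLi}.

A constant can be subtracted from an operator without changing its matrix elements between orthogonal states. Since $|F_+-\frac32|\le\frac32$ and $|F_-|\le1$, any two orthonormal motional states satisfy
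\begin{equation}
|\langle\chi|F_\pm|\phi\rangle|\le\tfrac32 .
\end{equation}
Squeezed Fock states with $0$ and $p$ quanta are orthogonal at every instant, as are distinct Floquet states of any modulated trap. The matrix element $\sqrt{p!}\,\widetilde{\mathcal B}$ between them is therefore at most $3\mathcal C/2$, before or after time averaging. This proves Eq.~(\ref{ceiling}).

Next, $(f_x^2+f_z^2)^{1/2}=\sqrt{4+u^2}/(1+u^2)^2\le2$ and $|f_y|\le1$, so $\|\hat L\|\le3\mathcal C$. Hamiltonians and dissipators that act only on the electron do not change $n_K=\langle\hat s_K^\dagger\hat s_K\rangle$. The Cauchy-Schwarz inequality gives
\begin{equation}
\dot n_K\le2|\langle\hat L^\dagger\hat s_K\rangle|-\gamma_Kn_K\le6\mathcal C\sqrt{n_K}-\gamma_Kn_K .
\end{equation}
Thus $d\sqrt{n_K}/dt\le3\mathcal C-\gamma_K\sqrt{n_K}/2$ wherever $n_K>0$. Integrating from the last zero of $n_K$ proves Eq.~(\ref{nbound}).

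\subsection{Calculation of the fidelity\label{M5}}
Consider a Lindblad equation with jump operators $\hat J_\mu$, and let $\hat\Gamma=\sum_\mu\hat J_\mu^\dagger\hat J_\mu$. Let $\psi(t)$ evolve under $\hat H$, and let $\tilde\psi(t)$ evolve from the same state under $\hat H-i\hat\Gamma/2$. Trajectories with jumps add a positive operator to $|\tilde\psi\rangle\langle\tilde\psi|$. Hence $F=\langle\psi|\hat\rho|\psi\rangle\ge|A|^2$, where $A=\langle\psi|\tilde\psi\rangle$.

Define $\bar\Gamma T=\int_0^T\langle\psi|\hat\Gamma|\psi\rangle\,dt$. We have $\dot A=-\frac12\langle\psi|\hat\Gamma|\tilde\psi\rangle$ and
\begin{equation}
\int_0^T\langle\tilde\psi|\hat\Gamma|\tilde\psi\rangle\,dt=1-\|\tilde\psi(T)\|^2\le1-|A|^2 .
\end{equation}
The Cauchy-Schwarz inequality then gives $(1-|A|)^2\le\frac14\bar\Gamma T(1-|A|^2)$. It follows that
\begin{equation}
1-F\le1-|A|^2\le\tfrac14\bar\Gamma T(1+|A|)^2\le\bar\Gamma T .
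\end{equation}

Our jump operators are $\hat s_K$ at rate $\gamma_K$, $\hat c$ at rate $\kappa$, $\hat a$ and $\hat b$ at rate $\gamma_{\rm ph}$, $\hat a^\dagger\hat a$ and $\hat b^\dagger\hat b$ at rate $\gamma_\phi$, and $\hat\sigma_z$ at rate $\gamma_s$. For one electron,
\begin{equation}
\begin{split}
\bar\Gamma={}&\gamma_K\bar P_4+\kappa\bar P_3+\gamma_{\rm ph}(p\bar P_1+\bar P_2)\\
&+\gamma_\phi(p^2\bar P_1+\bar P_2)+\gamma_s .
\end{split}
\label{Gbar}
\end{equation}
Inserting Eq.~(\ref{avg}) gives the entries of Table~\ref{T1}.

For $N$ electrons, the four-level chain carries weight $v_1^2$. By Eqs.~(\ref{matchN}) and (\ref{general}), its mean magnon population is below $1/2$, and its mean photon population is $\Lambda^2g_e^2/S^2$. The three-level chains have mean photon population $\frac32\Lambda^2g_e^2/(\Lambda^2+g_e^2)^2$. Both photon populations are below $3k/[4(k-1)^2]$, so
\begin{equation}
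\bar\Gamma\le\frac{v_1^2\gamma_K}{2}+\frac{3k\kappa}{4(k-1)^2}+p\gamma_{\rm ph}+p^2\gamma_\phi+N\gamma_s .
\end{equation}
For $N=p=2$ and $k=15$, this gives $\bar\Gamma T'<0.12$.

\end{document}
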